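\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathbb X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fn}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

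\title{Central limit theorems in optimal spaces for the eigenvalue fluctuations of generalized Wishart processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a functional central limit theorem for the empirical eigenvalue measure of a generalized Wishart process with general coefficients and bounded spectrum, and for the associated particle systems. For general coefficients, only the martingale part of the fluctuations was known to converge. If the interaction is non-degenerate, coefficients of class $C^{1+\eps}$ suffice, and the fluctuations converge in the H\"older--Besov space of order $-s$ for every $s>1$. If it may degenerate, they converge in the Sobolev space of order $-s$ for every $s>3/2$. Both thresholds are optimal. The initial spectral distribution may be singular, eigenvalues may collide, and the law of large numbers is part of the conclusion. The proof rests on a weighted $L^p$ norm of the Stieltjes transform which the dynamics dissipates.
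\end{abstract}

\section{Introduction}\label{sec:intro}

The generalized Wishart process of Graczyk and Ma{\l}ecki \cite{GM13} is a process of real symmetric $N\times N$ matrices solving
\begin{equation}\label{matrix}
dX^N_t=g_N(X^N_t)\,dB_t\,h_N(X^N_t)+h_N(X^N_t)\,dB_t^\intercal\, g_N(X^N_t)+b_N(X^N_t)\,dt,
\end{equation}
where $B$ is a matrix of independent Brownian motions and the continuous functions $g_N,h_N,b_N$ are applied spectrally. Particular coefficients give the symmetric Brownian motion \cite{Dyson}, the Wishart process \cite{Bru} and the Ornstein--Uhlenbeck matrix process \cite{Chan}. While they are distinct, the eigenvalues satisfy
\begin{equation}\label{eigen}
d\lambda_i^N=2(g_Nh_N)(\lambda_i^N)\,dW_i+\Big(b_N(\lambda_i^N)+\sum_{j\ne i}\frac{G_N(\lambda_i^N,\lambda_j^N)}{\lambda_i^N-\lambda_j^N}\Big)dt,
\end{equation}
with independent Brownian motions $W_i$ and $G_N(x,y)=g_N^2(x)h_N^2(y)+g_N^2(y)h_N^2(x)$.

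Let $L_N(t)=N^{-1}\sum_i\delta_{\lambda_i^N(t)}$, and suppose that $b_N\to b$ and $NG_N\to G$. Write $f'[x,y]=(f'(x)-f'(y))/(x-y)$, with $f'[x,x]=f''(x)$. Under growth conditions $L_N$ is tight \cite{SYY20,MP}, and its limit points solve
\begin{equation}\label{limit}
\langle f,\mu_t\rangle=\langle f,\mu_0\rangle+\int_0^t\Big(\langle bf',\mu_u\rangle+\frac12\iint f'[x,y]G(x,y)\,\mu_u(dx)\mu_u(dy)\Big)du
\end{equation}
for smooth $f$. Uniqueness for such limit equations is raised as an open problem in \cite[Section 7]{survey}. For viscosity solutions of the integrated equation, it is proved for a class of kernels in \cite{BDLL,BLL}.

Our subject is the fluctuation process $\cL^N_t=N(L_N(t)-\mu_t)$. For a probability measure $\rho$, put
\begin{equation}\label{defA}
A_\rho f(x)=b(x)f'(x)+\int f'[x,y]G(x,y)\,\rho(dy).
\end{equation}
Assuming that the eigenvalues do not collide and that $L_N$ converges, Song, Yao and Yuan \cite[Theorem 2.1]{SYY} found a Gaussian limit for
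\begin{equation}\label{defQ}
Q^N_t(f)=\cL^N_t(f)-\cL^N_0(f)-\int_0^t\cL^N_u\big(A_{(L_N(u)+\mu_u)/2}f\big)\,du-\frac12\int_0^t\langle f''(x)G(x,x),\mu_u\rangle\,du .
\end{equation}
Up to a vanishing error, $Q^N(f)$ is the martingale part of $\cL^N(f)$. Its convergence does not imply that $\cL^N(f)$ is tight (Proposition \ref{prop:sharp}). A central limit theorem (CLT) for $\cL^N(f)$ itself is obtained in \cite{SYY} for polynomial $f$ in the three classical models and small perturbations of them, where the equations for the moments are triangular.

Other CLTs for these dynamics also use special coefficients. Polynomial statistics of the Dyson and Wishart processes are treated in \cite{CD,AGZ}, the log-gas with a quadratic potential in \cite{Isr,Ben}, and determinantal models in \cite{Duits}. For the stationary unitary Brownian motion, convergence in optimal Sobolev spaces is proved in \cite{FS}. The closest result to ours is due to Unterberger \cite{Unt}. It concerns constant diffusion and interaction coefficients, inverse temperature $\beta\ge1$, bounded initial data and a convex potential of class $C^{11}$, and it gives convergence in the Sobolev space of order $-14$. Rigidity and a mesoscopic CLT for Dyson's Brownian motion with a general potential are proved in \cite{HL}. We know of no CLT for $\cL^N$ with a general kernel $G$.

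We prove such a theorem and determine the exact range of spaces in which it holds. If $G(x,x)>0$ and the coefficients are of class $C^{1+\eps}$, then $\cL^N$ converges in $C([0,T];\cC^{-s})$ for every $s>1$, where $\cC^{-s}$ is the H\"older--Besov space. In other words, the centered eigenvalue counting function converges in every H\"older space of negative order. If $G(x,x)$ may vanish, convergence holds in the Sobolev space of order $-s$ for every $s>3/2$. Both statements fail at the endpoint. For the model of \cite{Unt} we obtain the first statement for all $\beta>0$ and for non-convex potentials of class $C^{2+\eps}$.

We work with bounded spectra, which result from bounded initial data and a growth condition. We do not reach the test functions of Sobolev order $1/2+\eps$ that are known for certain static ensembles \cite{LS,Zhang}. For the particle systems considered here as a class, H\"older test functions of order less than one are not admissible.

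Several ingredients come from earlier work. The exact linearization at the midpoint $(L_N+\mu)/2$ is due to Israelsson \cite{Isr}. The description of the linearized operator as a transport in the upper half-plane plus a Taylor remainder is due to Unterberger \cite{Unt}. The inequality $|m'(z)|\le\Im m(z)/\Im z$ for Stieltjes transforms is basic to the method of characteristics \cite{HL}. Our new step is an energy estimate. A weighted $L^p$ norm of the Stieltjes transform of $\cL^N$ is dissipated, at a rate that absorbs the noise, the It\^o correction and the errors from variable coefficients on all scales at once. For constant coefficients, the decay of this norm can be viewed as Littlewood's subordination principle applied to Biane's subordination functions \cite{Biane}.

Section \ref{sec:clt} contains the CLTs, first for eigenvalues and then for particle systems. Section \ref{sec:app} proves confinement of the spectrum, treats the classical models and shows that the exponents are optimal. The deterministic estimates are proved in Section \ref{sec:lemmas}.

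\section{Central limit theorems}\label{sec:clt}

Throughout, $T<\infty$ is fixed, $J$ is a compact interval, $\cP(J)$ is the set of probability measures on $J$ with the weak topology, and $C^r(J)$ is the usual H\"older space. Constants $C$ do not depend on $N$. We write $B^s_{p,p}$ for the Besov spaces on $\R$, $\cH^{s}=B^{s}_{2,2}$ for the Sobolev spaces, and $\cC^{-s}$ for the closure of $C_c^\infty(\R)$ in $B^{-s}_{\infty,\infty}$.

For $z=E+i\eta$ with $\eta>0$, let $f_z(x)=1/(x-z)$. For $s>0$ and $2\le p<\infty$, let $\X_{s,p}$ be the space of real distributions $\ell\in B^{-s}_{p,p}$ supported in $J$ with $\ell(1)=0$. We give it the norm
\begin{equation}\label{norm}
\|\ell\|_{s,p}=\Big(\int_{\eta>0}|\ell(f_z)|^p\,d\omega\Big)^{1/p},\qquad d\omega=\omega(\eta)\,dE\,d\eta,\quad \omega(\eta)=\eta^{sp-1}e^{-\eta}.
\end{equation}
We use the following standard facts \cite{Tri,Tri2}, in which $1/p+1/p'=1$.
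\begin{enumerate}
\item[(F1)] The norm \eqref{norm} is equivalent to the $B^{-s}_{p,p}$ norm. This is the characterization of Besov spaces by Poisson integrals, combined with the $L^p$ boundedness of the Hilbert transform.
\item[(F2)] $B^{-s}_{p,p}$ is the dual of $B^s_{p',p'}$, also for $p=\infty$. If $r>s$ and $\psi\in C^r$ is supported in $[-2,2]$, then $\|\psi((\cdot-E)/\delta)\|_{B^s_{p',p'}}\le C\delta^{1/p'-s}\|\psi\|_{C^r}$ for $\delta>0$ in a bounded range.
\item[(F3)] Let $s'<s$. On distributions supported in $J$, the embedding $B^{-s'}_{p,p}\subset B^{-s}_{p,p}$ is compact, and the embeddings $\cC^{-s'}\subset B^{-s}_{p,p}\subset\cC^{-s-1/p}$ are continuous.
\end{enumerate}
In particular, $\ell\in\X_{s,p}$ acts boundedly on $C^r(J)$ when $r>s$. The value does not depend on how the test function is extended to $\R$. Indeed, a compactly supported $C^r$ function vanishing on $J$ is, by translating its two pieces, a limit in $B^s_{p',p'}$ of functions vanishing near $J$.

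\subsection{Central limit theorem for eigenvalues of generalized Wishart processes}

Let $L_N$ be the empirical spectral measure of any weak solution of \eqref{matrix}, or the empirical measure of a solution of \eqref{eigen}.

\begin{theorem}\label{thm:wishart}
Suppose that, with probability tending to one, all eigenvalues stay in $J$ during $[0,T]$. Suppose also that $L_N(0)$ converges in probability to a deterministic $\mu_0$, and that $N(b_N-b)\to0$ and $N(NG_N-G)\to0$ uniformly on $J$ and $J^2$. Assume one of the following.
\begin{enumerate}[\rm(i)]
\item $G(x,x)>0$ on $J$, and for some $r>1$ the functions $b$ and $G(\cdot,y)$, $y\in J$, are bounded in $C^r(J)$. In this case put $s_0=1$ and $\cB^{-s}=\cC^{-s}$.
\item $NG_N(x,y)=G(x,y)=g^2(x)h^2(y)+g^2(y)h^2(x)$, and for some $r>3/2$ we have $b\in C^r(J)$ and either $g,h\in C^r(J)$ or $g^2,h^2\in C^{r+1}(J)$. In this case put $s_0=3/2$ and $\cB^{-s}=\cH^{-s}$.
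\end{enumerate}
Then \eqref{limit} has exactly one solution $\mu\in C([0,T];\cP(J))$ starting from $\mu_0$, and $L_N\to\mu$ in probability.

If moreover $\cL^N_0\to\cL_0$ in distribution in $\cB^{-s}$ for every $s>s_0$, then $\cL^N\to\cL$ in distribution in $C([0,T];\cB^{-s})$ for every $s>s_0$. The limit is the unique solution in these spaces, supported in $J$, of
\[
\cL_t(f)=\cL_0(f)+\int_0^t\cL_u(A_{\mu_u}f)\,du+\frac12\int_0^t\langle f''(x)G(x,x),\mu_u\rangle\,du+\cG_t(f),\qquad f\in C^\infty(\R),
\]
where $\cG$ is a centered Gaussian process, independent of $\cL_0$, with
\[
\E[\cG_t(f_1)\cG_{t'}(f_2)]=2\int_0^{t\wedge t'}\langle f_1'(x)f_2'(x)G(x,x),\mu_u\rangle\,du .
\]
If $\cL_0$ is Gaussian or deterministic, then $\cL$ is Gaussian.
\end{theorem}

The hypothesis on $\cL_0^N$ is the conclusion at time zero, so it is necessary. It disappears under the centering of Remark \ref{rem:center}. We deduce the theorem from the next one.

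\subsection{Central limit theorem for particle systems}

We write the particle systems of \cite{GM14} in the normalization
\begin{equation}\label{particle}
dx_i^N=\frac{\sigma_N(x_i^N)}{\sqrt N}\,dW_i+\Big(b_N(x^N_i)+\frac1N\sum_{j\ne i}\frac{H_N(x_i^N,x_j^N)}{x_i^N-x_j^N}\Big)dt,\qquad 1\le i\le N,
\end{equation}
with continuous coefficients and symmetric $H_N$. The filtration $(\cF_t)$ satisfies the usual conditions, and $L_N$ is the empirical measure. Collisions are allowed. A term with $x_i^N=x_j^N$ is read as zero, and we only require that the times of collision at points where $H_N(x,x)\ne0$ have Lebesgue measure zero. From now on \eqref{limit} and \eqref{defA} are read with $H$ in place of $G$. We make three assumptions.

\begin{enumerate}
\item[(A1)] The first time $\tau_N$ at which a particle leaves $J$ satisfies $\PP(\tau_N\ge T)\to1$. The solution need only be defined up to $\tau_N$.
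\item[(A2)] Uniformly on $J$ and $J^2$, we have $\sigma_N^2\to\sigma^2$, $N(b_N-b)\to\hat b$ and $N(H_N-H)\to\hat H$.
\item[(A3)] For some $r>1$ we have $b\in C^r(J)$. On $J$ the function $a(y)=H(y,y)$ is non-negative, and
\begin{equation}\label{decomp}
H(x,y)=a(y)+\sqrt{a(y)}\,D_y(x)+(x-y)K_y(x),\qquad D_y(y)=0,
\end{equation}
where $D_y$ and $K_y$ are measurable in $y$ and bounded in $C^r(J)$ uniformly in $y$.
\end{enumerate}
If the functions $H(\cdot,y)$ are bounded in $C^{r+1}(J)$, then \eqref{decomp} holds with $D=0$. If they are bounded in $C^r(J)$ and $a>0$ on $J$, it holds with $K=0$. In the latter situation the following two conditions are automatic.
\begin{enumerate}
\item[(B1)] $\sigma_N^2(x)+N|H_N(x,y)-H(x,y)|\le Ca(x)$ on $J^2$.
\item[(B2)] $N|b_N-b|\le C\sqrt a$ on $J$, and each $K_y$ is a constant function.
\end{enumerate}

\begin{theorem}\label{thm:particle}
Assume {\rm(A1)--(A3)}, and let $L_N(0)$ converge in probability to a deterministic $\mu_0$. Fix $s_0<r$ and a scale $\cB^{-s}$ according to one of the following cases:
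\begin{enumerate}[\rm(i)]
\item {\rm(B1)} and {\rm(B2)} hold, $s_0\ge1$ and $\cB^{-s}=\cC^{-s}$;
\item {\rm(B1)} holds, $s_0\ge3/2$ and $\cB^{-s}=\cH^{-s}$;
\item $s_0\ge5/2$ and $\cB^{-s}=\cH^{-s}$.
\end{enumerate}
Then \eqref{limit} has exactly one solution $\mu\in C([0,T];\cP(J))$ starting from $\mu_0$, and $L_N\to\mu$ in probability.

Let $\mu^N\in C([0,T];\cP(J))$ be any $\cF_0$-measurable solutions of \eqref{limit}, for instance $\mu^N=\mu$, and put $\cL^N=N(L_N-\mu^N)$. If $\cL_0^N\to\cL_0$ in distribution in $\cB^{-s}$ for every $s>s_0$, then $\cL^N\to\cL$ in distribution in $C([0,T];\cB^{-s})$ for every $s>s_0$. The limit is the unique solution in these spaces, supported in $J$, of
\begin{equation}\label{spde}
\cL_t(f)=\cL_0(f)+\int_0^t\big(\cL_u(A_{\mu_u}f)+e_u(f)\big)\,du+\cG_t(f),\qquad f\in C^\infty(\R).
\end{equation}
Here
\[
e_u(f)=\big\langle\hat bf'+\tfrac12(\sigma^2-a)f'',\mu_u\big\rangle+\frac12\iint f'[x,y]\hat H(x,y)\,\mu_u(dx)\mu_u(dy),
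\]
and $\cG$ is a centered Gaussian process, independent of $\cL_0$, with
\[
\E[\cG_t(f_1)\cG_{t'}(f_2)]=\int_0^{t\wedge t'}\langle\sigma^2f_1'f_2',\mu_u\rangle\,du.
\]
If $\cL_0$ is Gaussian or deterministic, then $\cL$ is Gaussian.
\end{theorem}

\begin{proof}
By (A1), we may condition on the $\cF_0$-event that the particles start in $J$, and stop all processes at $\tau_N$. Equations below are written for $t\le\tau_N$.

Call $(s,p)$ \emph{admissible} if $s_0<s<r$, $2\le p<\infty$ and $s>1+1/p$, with $p=2$ in cases (ii) and (iii). Every $s\in(s_0,r)$ belongs to an admissible pair, and the lemmas of Section \ref{sec:lemmas} apply to all such pairs. Fix one, and write $\X=\X_{s,p}$ and $\|\cdot\|=\|\cdot\|_{s,p}$.

Let $S(f,\mu_u)$ denote the integrand in \eqref{limit}. It\^o's formula and symmetrization of the double sum give
\begin{equation}\label{ito}
d\langle f,L_N\rangle=S(f,L_N)\,dt+N^{-1}e^N_t(f)\,dt+N^{-1}dM^N_t(f),
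\end{equation}
where $M^N(f)$ is a continuous martingale starting from zero, and
\begin{gather*}
d\langle M^N(f_1),M^N(f_2)\rangle_t=\langle\sigma_N^2f_1'f_2',L_N\rangle\,dt,\\
e^N_t(f)=\big\langle N(b_N-b)f'+\tfrac12(\sigma_N^2(x)-H_N(x,x))f'',L_N\big\rangle+\frac N2\iint f'[x,y](H_N-H)\,dL_N\,dL_N .
\end{gather*}
This is all that we use about the particles. Since $H$ is symmetric, any $\nu,\nu'\in\cP(J)$ satisfy
\begin{equation}\label{midpoint}
S(f,\nu)-S(f,\nu')=\langle A_{(\nu+\nu')/2}f,\nu-\nu'\rangle .
\end{equation}

\emph{Step 1: the law of large numbers.} The space $\cP(J)$ is compact. For each polynomial $f$, the drift in \eqref{ito} is bounded and the last two terms vanish as $N\to\infty$. Hence $L_N$ is tight in $C([0,T];\cP(J))$, and every limit point solves \eqref{limit} with initial value $\mu_0$. By \eqref{midpoint} and Lemma \ref{lem:unique}, any two solutions $\nu,\nu'$ with values in $\cP(J)$ satisfy
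\begin{equation}\label{stable}
\|\nu_t-\nu'_t\|\le e^{Ct}\|\nu_0-\nu'_0\| .
\end{equation}
This proves the first assertion.

\emph{Step 2: the energy estimate.} Put $\rho_t=(L_N(t)+\mu_t^N)/2$. By \eqref{ito} and \eqref{midpoint},
\begin{equation}\label{fluct}
d\cL^N_t(f)=\cL^N_t(A_{\rho_t}f)\,dt+e^N_t(f)\,dt+dM^N_t(f).
\end{equation}
We drop $t$ from the notation and set
\begin{equation}\label{defd}
w(z)=\cL^N(f_z),\qquad \fn(z)=\int|f_z|^2\,d\rho,\qquad \fd(z)=\int a|f_z|^2\,d\rho .
\end{equation}
We have $\fd\le C\fn$, $\fn\le\eta^{-2}$ and $\int\fn\,dE=\pi/\eta$. Because $sp-p>1$, it follows that
\begin{equation}\label{source}
\int(1+\eta)^2\eta^{-p}\,\fn\,d\omega\le C\qquad\text{uniformly in }\rho\in\cP(J).
\end{equation}
By It\^o's formula, for each $z$ the process $|w_t(z)|^p-\int_0^{t\wedge\tau_N}(I_1+I_2)\,du$ is a supermartingale, where
\begin{align*}
I_1&=p|w|^{p-2}\Re\big(\bar w\,\cL^N(A_\rho f_z)\big),\\
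I_2&=p|w|^{p-1}|e^N(f_z)|+p^2|w|^{p-2}\langle\sigma_N^2|f_z|^4,L_N\rangle .
\end{align*}
Note that $L_N\le2\rho$, $|\cL^N|\le2N\rho$ and
\begin{equation}\label{divdiff}
f_z'[x,y]=f_z(x)^2f_z(y)+f_z(x)f_z(y)^2,\qquad |f_z'[x,y]|\le\eta^{-1}\big(|f_z(x)|^2+|f_z(y)|^2\big).
\end{equation}
For fixed $N$, therefore, each of $|w|^p$, $\fd|w|^p$, $|I_1|$ and $I_2$ is at most $C_N(1+\eta)^2\eta^{-p}\fn$. By \eqref{source} and Fubini's theorem, we may integrate the supermartingales against $d\omega$. We may also let $\eps\to0$ in Lemma \ref{lem:dissip}, which gives
\begin{equation}\label{I1}
\int I_1\,d\omega\le-\frac12\int\fd|w|^p\,d\omega+C\|\cL^N\|^p .
\end{equation}
We claim that
\begin{equation}\label{I2}
\int I_2\,d\omega\le\frac12\int\fd|w|^p\,d\omega+C(1+\|\cL^N\|^p).
\end{equation}
Under (B1), the bound \eqref{divdiff} and the symmetry of $H_N-H$ give
\[
I_2\le C\fd\,\big(|w|^{p-1}\eta^{-1}+|w|^{p-2}\eta^{-2}\big)+C|w|^{p-1}\big\langle N|b_N-b|\,|f_z|^2,\rho\big\rangle .
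\]
By Young's inequality, the first term is at most $\frac14\fd|w|^p+C\eta^{-p}\fn$. In case (i), (B2) and the Cauchy--Schwarz inequality bound the second term by
\[
C|w|^{p-1}\sqrt{\fd\fn}\le\tfrac14\fd|w|^p+C(|w|^p+\fn^{p/2}),\qquad\text{and}\quad \fn^{p/2}\le\eta^{2-p}\fn .
\]
In case (ii), where $p=2$, the second term is at most $C|w|\fn\le C(|w|^2+\eta^{-2}\fn)$. In both cases \eqref{I2} follows from \eqref{source}. In case (iii), (A2) alone gives
\[
I_2\le C|w|(1+\eta^{-1})\fn+C\eta^{-2}\fn\le C|w|^2+C(\eta^{-2}+\eta^{-4})\fn,
\]
and $\int\eta^{-4}\fn\,d\omega\le C$ because $s>5/2$. This proves \eqref{I2}.

Let $Y_t=1+\|\cL^N_t\|^p$, which is continuous and bounded for fixed $N$. By \eqref{I1} and \eqref{I2}, $Y_t-C\int_0^tY_u\,du$ is a supermartingale, and hence so is $e^{-Ct}Y_t$. The maximal inequality yields
\begin{equation}\label{maximal}
\PP\Big(\sup_{t\le T}\|\cL^N_t\|>\lambda\,\Big|\,\cF_0\Big)\le C\lambda^{-p}\big(1+\|\cL^N_0\|^p\big).
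\end{equation}

\emph{Step 3: tightness.} Choose an admissible pair $(s',p)$ with $s'<s$. By the hypothesis on $\cL_0^N$, (F3) and \eqref{maximal}, the variables $\sup_t\|\cL^N_t\|_{s',p}$ are bounded in probability. So, with probability arbitrarily close to one, $\cL^N$ takes its values in a fixed compact subset of $\X$. On such a set the topology is generated by the coordinates $\ell\mapsto\ell(x^k)$, since they separate points.

Each coordinate $\cL^N(x^k)$ is tight in $C[0,T]$. Indeed, its drift in \eqref{fluct} is at most $C_k(1+\|\cL^N_t\|)$, and its bracket has a bounded derivative. By the Arzel\`a--Ascoli theorem, $\cL^N$ is tight in $C([0,T];\X)$.

\emph{Step 4: identification of the limit.} Define a continuous linear map $\Gamma$ from $C([0,T];\X)$ to $\X\times C[0,T]^{\mathbb N}$ by
\[
\Gamma\ell=\Big(\ell_0,\ \Big(\ell_\cdot(x^k)-\ell_0(x^k)-\int_0^\cdot\ell_u(A_{\mu_u}x^k)\,du\Big)_{k\ge1}\Big).
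\]
It is injective by Lemma \ref{lem:unique}. Both spaces are Polish, so $\Gamma$ has a Borel image and a Borel inverse.

Let $f$ be smooth and $s<r'<r$. The functions $A_\rho f$ are bounded in $C^r(J)$ and are pointwise continuous in $\rho$. Thus $\rho\mapsto A_\rho f$ is continuous from $\cP(J)$ to $C^{r'}(J)$. Since $\rho_t=L_N(t)-\cL_t^N/(2N)$ tends to $\mu_t$ uniformly in probability, we obtain
\begin{equation}\label{quadratic}
\sup_{t\le T}\big|\cL^N_t(A_{\rho_t}f-A_{\mu_t}f)\big|\to0\qquad\text{in probability.}
\end{equation}
By (A2) and Step 1, $e^N_t(f)\to e_t(f)$ in the same sense, and the brackets of $M^N$ converge to the covariances of $\cG$.

Take a finite sum $\mathcal M_t=\sum_jM^N_{t\wedge t_j}(f_j)$ with real $f_j$. Its bracket at time $T$ is bounded and converges in probability to the variance $v$ of $\sum_j\cG_{t_j}(f_j)$. Since $\E[\exp(i\mathcal M_T+\frac12\langle\mathcal M\rangle_T)\mid\cF_0]=1$, we get $\E[e^{i\mathcal M_T}\mid\cF_0]\to e^{-v/2}$ in $L^1$. Hence $(\cL^N_0,M^N)$ converges to $(\cL_0,\cG)$, with independent components.

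By \eqref{fluct}, $\Gamma\cL^N$ therefore converges in distribution to
\[
Z=\Big(\cL_0,\ \Big(\int_0^\cdot e_u(x^k)\,du+\cG_\cdot(x^k)\Big)_{k\ge1}\Big).
\]
So every limit point of $\cL^N$ has the law of $\cL=\Gamma^{-1}Z$. This process is the unique solution of \eqref{spde} for polynomials, and the equation extends to smooth $f$ by approximation. We have proved convergence in $C([0,T];\X_{s,p})$ for every admissible pair. In case (i) we take $s$ close to $s_0$ and $p$ large, and use (F3) to pass to the spaces $\cC^{-s}$.

Finally, suppose that $\cL_0$ is Gaussian or deterministic, and let $\cL'$ be an independent copy of $\cL$. Since $Z$ is Gaussian, $\Gamma(\cL+\cL')$ and $\Gamma(\cL-\cL')$ are independent. Hence so are $\cL+\cL'$ and $\cL-\cL'$. By Bernstein's characterization of the normal law, every continuous linear functional of $\cL$ is Gaussian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wishart}]
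The system \eqref{eigen} is \eqref{particle} with $H_N=NG_N$ and $\sigma_N^2(x)=2H_N(x,x)$.

Identity \eqref{ito} also holds for every solution of \eqref{matrix}, whether or not the eigenvalues collide. To see this, apply It\^o's formula to $\operatorname{Tr}f(X^N_t)$ for a polynomial $f$. In an eigenbasis of $X_t^N$, the Hessian of $\operatorname{Tr}f$ is the form $Y\mapsto\sum_{i,j}f'[\lambda_i,\lambda_j]Y_{ij}^2$, and the $(i,j)$ entry of $dX_t^N$ has variance $(1+\delta_{ij})G_N(\lambda_i,\lambda_j)\,dt$. The martingale part is $2\operatorname{Tr}\big((f'g_Nh_N)(X_t^N)\,dB_t\big)$. This gives \eqref{ito}, which extends to smooth $f$ by approximation on $J$.

It remains to check the hypotheses. Condition (A2) holds with $\sigma^2=2a$, $\hat b=0$ and $\hat H=0$. In case (i), take $K=0$ and $D_y=(G(\cdot,y)-a(y))/\sqrt{a(y)}$. Conditions (B1) and (B2) hold because $a$ is bounded below.

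In case (ii), (B1) holds because $\sigma_N^2=2a$ and $H_N=H$. If $g^2,h^2\in C^{r+1}(J)$, take $D=0$. If $g,h\in C^r(J)$, we may assume $r<2$ and write
\[
G(x,y)=2(gh)(x)(gh)(y)+\phi_y(x)^2,\qquad \phi_y(x)=g(x)h(y)-g(y)h(x).
\]
Then \eqref{decomp} holds with
\[
D_y(x)=\sqrt2\,\operatorname{sgn}\big((gh)(y)\big)\big((gh)(x)-(gh)(y)\big),\qquad K_y(x)=\frac{\phi_y(x)^2}{x-y}.
\]
Since $\phi_y(y)=0$, the quotients $q_y(x)=\phi_y(x)/(x-y)$ are bounded in $C^{r-1}(J)$. The same is then true of $K_y'=2\phi_y'q_y-q_y^2$, so (A3) holds.
\end{proof}

\begin{corollary}\label{cor:test}
Under the hypotheses of Theorem \ref{thm:particle}, the process $(\cL^N_t(f_1),\dots,\cL^N_t(f_k))_{t\le T}$ converges in distribution if, for some $s>s_0$, the $f_j$ belong to $W^{s,1}_{\rm loc}(\R)$ in case {\rm(i)}, or to $\cH^s_{\rm loc}(\R)$ in the other cases. In case {\rm(i)} with $s_0=1$, for every $\eps>0$ the variables
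\[
\sup_{t\le T}\ \sup_{E\in\R,\ 0<\eta\le1}\ N\eta^{1+\eps}\,\big|\langle f_z,L_N(t)-\mu_t^N\rangle\big|
\]
are bounded in probability.
\end{corollary}

\begin{proof}
The first statement follows from (F2), as $W^{s,1}=B^s_{1,1}$ for non-integer $s$. The mean value inequality on the disc of radius $\eta/2$ about $z$ gives $|\ell(f_z)|\le C\eta^{-s-1/p}\|\ell\|_{s,p}$ for $\eta\le1$. So the second statement follows from \eqref{maximal}.
\end{proof}

In Theorem \ref{thm:wishart}, all $C^2$ test functions are thus admissible, and in case (i) so is $|x-x_0|^\kappa$ for every $\kappa>0$. Also, \eqref{quadratic} shows that for smooth $f$ the part of \eqref{defQ} that is quadratic in $\cL^N$ tends to zero.

\begin{remark}\label{rem:center}
Suppose that the system can be started from any distinct points of an interval $J_0$, and that (A1) holds for all such initial data. By Step 1, equation \eqref{limit} then has a solution from every measure in $\cP(J_0)$, and by \eqref{stable} it depends continuously on that measure. We may therefore take $\mu^N_0=L_N(0)$. With this centering $\cL_0^N=0$, and the CLT needs no rate in the convergence $L_N(0)\to\mu_0$.
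\end{remark}

\begin{remark}\label{rem:drift}
If $b_N\to b$ in $C^r(J)$, one may drop the conditions on $N(b_N-b)$ and let $\mu^N$ solve \eqref{limit} with drift $b_N$. Theorem \ref{thm:particle} then holds with $\hat b=0$. Indeed, \eqref{fluct} holds with $b_N$ in $A_\rho$ and without the term $N(b_N-b)f'$ in $e^N$. The constant in Lemma \ref{lem:dissip} is uniform in $N$, and the additional term $\cL^N_t((b_N-b)f')$ in \eqref{quadratic} tends to zero.
\end{remark}

\section{Applications}\label{sec:app}

We first give a criterion for (A1), and then turn to examples.

\subsection{Confinement}

In \cite{SYY}, the eigenvalues of the classical models are bounded by comparison with processes whose laws are explicit. The following argument needs only growth conditions. It uses a moving barrier, in the spirit of \cite{BSS}.

\begin{proposition}\label{prop:confine}
Suppose that the particles take values in a closed interval $I$, on which
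\[
xb_N(x)\le C_0(1+x^2),\qquad \sigma_N^2(x)\le C_0(1+x^2),\qquad |H_N(x,y)|\le C_0(1+x^2+y^2).
\]
If $\max_i|x_i^N(0)|\le R_0$, then there are $R$ and $C$, depending only on $C_0$, $R_0$ and $T$, such that
\[
\PP\Big(\sup_{t\le T}\max_i|x_i^N(t)|>R\Big)\le C\sqrt N\,e^{-\sqrt N}.
\]
Thus {\rm(A1)} holds with $J=I\cap[-R,R]$. The bound also holds for the eigenvalues of \eqref{matrix}, and for adapted time-dependent drifts satisfying the same inequality.
\end{proposition}

\begin{proof}
Assume $R_0\ge1$. Put $R_t=2R_0e^{\Lambda t}$, $y_i=x_i^N/R_t$, $\varphi(y)=(1-y^2)^{-1}$ and $m_k=N^{-1}\sum_i\varphi(y_i)^k$. Initially $m_2<2$. Let $\tau$ be the first time at which $m_2=3$. Up to time $\tau$ we have $|y_i|<1$, $\varphi(y_i)\le\sqrt{3N}$ and $m_1\le\sqrt3$.

On $(-1,1)$, the function $f=\varphi^2$ satisfies
\begin{gather*}
f'=4y\varphi^3,\qquad yf'=4(\varphi^3-\varphi^2),\qquad |f''|\le C\varphi^4,\\
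|f'[y,\tilde y]|\le C\big(\varphi(y)^3\varphi(\tilde y)+\varphi(y)\varphi(\tilde y)^3\big).
\end{gather*}
Apply It\^o's formula, as in \eqref{ito}, to $f(x/R_t)$. Before $\tau$, the drift of $m_2$ is at most
\[
C(m_3+N^{-1}m_4+m_1m_3)-4\Lambda(m_3-m_2)\le Cm_3-4\Lambda(m_3-m_2),
\]
and the derivative of its bracket is at most $CN^{-2}m_6\le CN^{-1/2}m_3$. Hence $\Xi=\exp(\sqrt N\,m_2)$ has drift at most $\sqrt N\,\Xi\,\big(C_1m_3-4\Lambda(m_3-m_2)\big)$, where $C_1$ does not depend on $\Lambda$.

With $\Lambda=C_1$, this bound equals $\Lambda\sqrt N\,\Xi\,(4m_2-3m_3)$. It is negative when $m_2\ge2$, because $m_3\ge m_2^{3/2}$. Otherwise it is at most $8\Lambda\sqrt Ne^{2\sqrt N}$. Therefore
\[
e^{3\sqrt N}\,\PP(\tau\le T)\le\E\,\Xi_{\tau\wedge T}\le(1+8\Lambda T\sqrt N)\,e^{2\sqrt N},
\]
and we take $R=R_T$.
\end{proof}

In the next two subsections the initial particles lie in a fixed compact interval, and $L_N(0)$ converges in probability to an arbitrary deterministic measure $\mu_0$.

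\subsection{Application to eigenvalues of the Wishart process}

Let $X^N_t=\tilde B_t^\intercal\tilde B_t/N$, where $\tilde B$ is a $P\times N$ Brownian matrix, not necessarily starting from zero. Assume $P\ge N$ and $P/N\to c$. The coefficients are $\sigma_N^2(x)=4x$, $H_N(x,y)=x+y$ and $b_N=P/N$.

\begin{theorem}
Let $\mu^N$ solve \eqref{limit} with drift $P/N$ and initial value $L_N(0)$. Then $N(L_N-\mu^N)$ converges in distribution to a Gaussian process in $C([0,T];\cC^{-s})$ for every $s>1$.

If $P-cN$ converges, and $N(L_N(0)-\mu_0)$ converges in distribution in $\cH^{-s}$ for every $s>3/2$, then $N(L_N-\mu)$ converges in distribution in $C([0,T];\cH^{-s})$ for every $s>3/2$.
\end{theorem}

\begin{proof}
Proposition \ref{prop:confine} applies with $I=[0,\infty)$. Condition (A3) holds for every $r$, with $a(y)=2y$, $D=0$ and $K=1$, and (B1) is clear. The second statement is thus case (ii) of Theorem \ref{thm:particle}. The solution $\mu^N$ exists by Remark \ref{rem:center}, applied to matrices of size $kP\times kN$ with $k\to\infty$. The first statement is then case (i) together with Remark \ref{rem:drift}.
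\end{proof}

More generally, $D=0$ and $K_y$ is constant whenever $H$ is affine in each variable. So case (i) is also available for the Jacobi kernel $x(1-y)+y(1-x)$ and the geometric kernel $xy$, with $\sigma_N^2=2a/\beta$ and any fixed drift of class $C^{1+\eps}$.

\subsection{Application to Dyson's Brownian motion with a potential}

For $\beta>0$, consider
\begin{equation}\label{dyson}
dx_i^N=\sqrt{\frac2{\beta N}}\,dW_i+\Big(-\Phi'(x_i^N)+\frac1N\sum_{j\ne i}\frac1{x_i^N-x_j^N}\Big)dt .
\end{equation}
When $\beta=1$, the choice $\Phi=0$ gives the eigenvalues of the symmetric Brownian motion, and a quadratic $\Phi$ gives those of the Ornstein--Uhlenbeck matrix process.

\begin{theorem}
Let $\Phi\in C^{2+\eps}_{\rm loc}(\R)$ for some $\eps>0$, with $x\Phi'(x)\ge-C(1+x^2)$. Let $\mu^N$ solve \eqref{limit} with initial value $L_N(0)$. Then $N(L_N-\mu^N)$ converges in distribution to a Gaussian process in $C([0,T];\cC^{-s})$ for every $s>1$. The process $N(L_N-\mu)$ converges in all these spaces if and only if $N(L_N(0)-\mu_0)$ converges in distribution in $\cC^{-s}$ for every $s>1$.
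\end{theorem}

\begin{proof}
By \cite{CL} and localization, \eqref{dyson} has a solution up to the exit time from any compact interval, and its collision times have measure zero. Proposition \ref{prop:confine} gives (A1). Since $H=1$, case (i) of Theorem \ref{thm:particle} and Remark \ref{rem:center} apply.
\end{proof}

\subsection{Optimality of the exponents}

The first three statements below show that none of the three thresholds can be included. The last two concern the regularity of test functions and of coefficients.

\begin{proposition}\label{prop:sharp}
There are examples with the following properties, and with $\cL^N_0=0$ in {\rm(1)--(4)}.
\begin{enumerate}[\rm(1)]
\item In case {\rm(i)} of Theorem \ref{thm:wishart}, $\cL_1\notin B^{-1}_{\infty,\infty}$ with positive probability.
\item In case {\rm(ii)} of Theorem \ref{thm:wishart}, with smooth coefficients, almost surely $\cL_t\notin\cH^{-3/2}$ for some $t$.
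\item In case {\rm(iii)} of Theorem \ref{thm:particle}, $\cL_t\notin\cH^{-5/2}$ for all $t>0$.
\item In case {\rm(i)} of Theorem \ref{thm:particle}, for each $\kappa\in(0,1)$ there is $f\in C^\kappa(J)$ such that $\cL^N_1(f)$ is not tight.
\item For each $\kappa\in(0,1)$, the hypotheses of {\rm\cite[Theorem 2.1]{SYY}} hold with $b\in C^\kappa_{\rm loc}$ and bounded spectrum, and $\cL^N_0\to0$ in $\cH^{-s}$ for all $s>3/2$, but $\cL^N_t(x)\to\infty$ for $t>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take the symmetric Brownian motion started from zero, with $G=1$. Let $T_k$ be the Chebyshev polynomials. By \cite{Joh}, the variables $\cL_1(T_k(x/2))$, $k\ge1$, are independent Gaussians of variance $k/2$. For $z=\zeta+1/\zeta$ with $|\zeta|<1$, we have near $[-2,2]$
\[
f_z(x)=-\frac{\zeta}{1-\zeta^2}\Big(1+2\sum_{k\ge1}\zeta^kT_k(x/2)\Big).
\]
Take $\zeta=-i\kappa$ with $\kappa\uparrow1$, so that $z=i\eta$ with $\eta=1/\kappa-\kappa$. The variance of $\eta\cL_1(f_{i\eta})$ is $2\kappa^2/(1+\kappa^2)^2$, which tends to $1/2$, while the centered variables tend to zero weakly in $L^2$. They are therefore not relatively compact in $L^2$. By Sudakov's minoration, $\sup_{\eta\le1}\eta|\cL_1(f_{i\eta})|=\infty$ with positive probability. On the other hand, (F2) and a dyadic decomposition show that this supremum is finite for every compactly supported element of $B^{-1}_{\infty,\infty}$.

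(2) Take $T=1$, $h=1$, $b=0$, and a smooth $g$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For even $N$, start half of the eigenvalues at $0$ and half at a large number $x_*$. As long as the upper half stays above $2$, \eqref{eigen} has a solution in which the lower half sits at one point $\xi^N_t\in[-1,0]$. The upper half is then a Dyson system with the additional bounded drift $1/(2(x-\xi_t^N))$. By Proposition \ref{prop:confine}, with probability tending to one it stays within a distance $R$ of $x_*$, where $R$ does not depend on $x_*$. We take $x_*=R+3$, so that Theorem \ref{thm:wishart} applies.

Let $f$ be smooth, equal to $x$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. On $(-\infty,3)$ we have $\mu_t=\frac12\delta_{\xi_t}$, where $\xi$ is the limit of $\xi^N$. On the same set, Taylor's formula gives $\cL_t=-\cL_t(f)\,\delta'_{\xi_t}$. As $\delta'\notin\cH^{-3/2}$, it suffices to show that $\cL_\cdot(f)\equiv0$ has probability zero.

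For this $f$ we have $e(f)=0$ and $\cG(f)=0$. Moreover, $A_{\mu_t}f=-\psi_t/2$ on $(2,\infty)$, where $\psi_t(x)=g^2(x)/(x-\xi_t)$. So on the event $\cL_\cdot(f)\equiv0$, equation \eqref{spde} forces $\cL_t(\psi_t)=0$ for all $t$. But \eqref{spde} also gives $\cL_t(\psi_t)=\cG_t(\psi_0)+O(t)$ as $t\to0$. The Gaussian martingale $\cG_t(\psi_0)$ has variance of order $t$, so almost surely it is not $O(t)$.

(3) Take $H_N=b_N=0$ and $\sigma_N=1$, and start from zero. Then $x_i^N=W_i/\sqrt N$, and $\cL_t(f)=f'(0)W_t+\frac t2f''(0)$ for a Brownian motion $W$. Finally, $\delta''\notin\cH^{-5/2}$.

(4) Take $H_N=1$ and $\sigma_N=b_N=0$, and start from zero. A solution is given by the zeros of the $N$th probabilists' Hermite polynomial multiplied by $\sqrt{t/N}$, and $\mu_1$ is the semicircle law. The functions $f_N(x)=\min_i|x-x_i^N(1)|^\kappa$ are bounded in $C^\kappa(J)$. Since $\mu_1$ has a bounded density, $|\cL_1^N(f_N)|\ge c_0N^{1-\kappa}$ for some $c_0>0$. The functionals $\cL^N_1$ are deterministic, so the Banach--Steinhaus theorem provides $f$.

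(5) Take $g_N=h_N=0$ and $b_N(x)=|x|^\kappa$. Start from distinct points of $[N^{-\lambda},2N^{-\lambda}]$, where $1<\lambda<1/(1-\kappa)$. Then $\lambda^N_i(t)^{1-\kappa}=\lambda^N_i(0)^{1-\kappa}+(1-\kappa)t$, so there are no collisions and $L_N$ converges. For $s>3/2$, the $\cH^{-s}$ norm of $\cL_0^N$ is $O(N^{1-\lambda})$. For $t>0$, however, $\cL_t^N(x)$ is of order $N^{1-\lambda(1-\kappa)}$.
\end{proof}

We do not know whether the condition $r>3/2$ in the degenerate case can be weakened if only smooth test functions are considered.

\section{Useful lemmas}\label{sec:lemmas}

This section is deterministic. We fix $2\le p<\infty$ and $1+1/p<s<r$, and write $\X=\X_{s,p}$ and $\|\cdot\|=\|\cdot\|_{s,p}$. Functions in $C^r(J)$ are extended to compactly supported functions on $\R$ by a fixed bounded linear operator.

For $\ell\in\X$, the function $w(z)=\ell(f_z)$ is holomorphic and is $O(|z|^{-2})$ at infinity, and $w'(z)=\ell(f_z^2)$. By the Poisson formula, $\eta\mapsto\|w(\cdot+i\eta)\|_{L^p(\R)}$ is non-increasing.

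The first lemma lets us freeze a coefficient at the point $E=\Re z$.

\begin{lemma}\label{lem:freeze}
For each $\ell\in\X$ there is a function $w^*\ge|w|$ with $\|w^*\|_{L^p(\omega)}\le C\|\ell\|$ such that, for all $\phi\in C^r(J)$ and all $z$,
\[
\big|\ell(\phi f_z^2)-\phi(E)w'(z)\big|+\eta^{-1}\big|\ell(\phi f_z)-\phi(E)w(z)\big|\le C\|\phi\|_{C^r}\,w^*(z).
\]
\end{lemma}

\begin{proof}
Choose $\alpha$ with $1/p<\alpha<\min(1,s-1)$, and put $\gamma=s+1/p-\alpha$, so that $1<\gamma<s$. Define
\[
w^*=|w|+\eta|w'|+\frac{1+\eta^{-\gamma}}{1+|z|}\,\|\ell\| .
\]
The fraction belongs to $L^p(\omega)$ because $\gamma<s$. Cauchy's formula and the monotonicity noted above give $\eta\|w'(\cdot+i\eta)\|_{L^p}\le C\|w(\cdot+i\eta/2)\|_{L^p}$. Since $\omega(\eta)\le C\omega(\eta/2)$, it follows that $\|w^*\|_{L^p(\omega)}\le C\|\ell\|$.

Let $\|\phi\|_{C^r}\le1$. If $\operatorname{dist}(z,J)\ge1$, then $f_z$ and $f_z^2$ have norm at most $C/(1+|z|)$ in $C^r(J)$. The claim follows, because $\eta^{-1}\le1+\eta^{-\gamma}$.

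Now let $\operatorname{dist}(z,J)<1$, and write $\phi(x)=\phi(E)+\phi'(E)(x-E)+R(x)$. Since $\ell(1)=0$,
\[
\ell\big((x-E)f_z^2\big)=w+i\eta w',\qquad \ell\big((x-E)f_z\big)=i\eta w .
\]
So it suffices to prove that $|\ell(Rf_z^j)|\le C\eta^{2-j-\gamma}\|\ell\|$ for $j=1,2$.

Let $\delta_k=2^k\eta$, $k\ge0$. Take a smooth dyadic partition of unity $(\chi_k)$ such that $|x-E|\le2\delta_k$ and $|x-z|\ge\delta_k/2$ on the support of $\chi_k$, and such that the functions $\chi_k(E+\delta_k\,\cdot)$ are bounded in $C^r$. Only indices with $\delta_k\le C$ contribute near $J$. After the substitution $x=E+\delta_k\xi$, the $C^r([-2,2])$ norm of $R$ is at most $C\delta_k^{1+\alpha}$, and that of $\chi_kf_z^j$ is at most $C\delta_k^{-j}$. By (F1) and (F2),
\[
|\ell(Rf_z^j)|\le C\|\ell\|\sum_k\delta_k^{1+\alpha-j+1/p'-s}=C\|\ell\|\sum_k\delta_k^{2-j-\gamma}\le C\|\ell\|\,\eta^{2-j-\gamma},
\]
where the last step uses $\gamma>1$.
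\end{proof}

The next lemma is the dissipation estimate. It is uniform over all probability measures $\rho$, including atomic ones.

\begin{lemma}\label{lem:dissip}
Assume {\rm(A3)}, and assume that $p=2$ or that each $K_y$ is constant. Let $\rho\in\cP(J)$, and define $\fd$ by \eqref{defd}. Then for all $\ell\in\X$ and $\eps\in(0,1]$,
\[
p\int_{\eta>\eps}|w|^{p-2}\Re\big(\bar w\,\ell(A_\rho f_z)\big)\,d\omega\le-\frac12\int_{\eta>\eps}\fd|w|^p\,d\omega+C\|\ell\|^p .
\]
The constant depends only on $J,r,s,p$, $\max_J a$ and the $C^r$ bounds in {\rm(A3)}.
\end{lemma}

\begin{proof}
Let $m(z)=\int af_z\,d\rho$. Then
\begin{equation}\label{mbounds}
\Im m=\eta\fd,\qquad |m'|\le\fd,\qquad \int\sqrt a\,|f_z|\,d\rho\le\sqrt\fd .
\end{equation}
Put $v=b+\int K_y\,\rho(dy)$, which is bounded in $C^r(J)$. By \eqref{decomp} and \eqref{divdiff},
\begin{align*}
\ell(A_\rho f_z)={}&mw'+m'w-\ell(vf_z^2)+\int f_z(y)^2\,\ell(K_y)\,\rho(dy)\\
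&+\int\sqrt{a(y)}\,\big(f_z(y)\,\ell(D_yf_z^2)+f_z(y)^2\,\ell(D_yf_z)\big)\,\rho(dy).
\end{align*}
Apply Lemma \ref{lem:freeze} to $v$ and to each $D_y$. Since $D_y(y)=0$, we have $|D_y(E)f_z(y)|\le C$. Also $\eta|f_z(y)|\le1$. Together with \eqref{mbounds}, this gives
\begin{equation}\label{transport}
\ell(A_\rho f_z)=(m+V)w'+m'w+\mathcal E_1+\mathcal E_2,
\end{equation}
where
\begin{gather*}
V(z)=-v(E)+\int\sqrt{a(y)}\,D_y(E)f_z(y)\,\rho(dy),\\
|\mathcal E_1|\le C(1+\sqrt\fd)\,w^*,\qquad \mathcal E_2=\int f_z(y)^2\,\ell(K_y)\,\rho(dy).
\end{gather*}
The function $V$ is of class $C^1$ in $(E,\eta)$. The same bounds, and the identity $\Im f_z=\eta|f_z|^2$, show that
\begin{equation}\label{Vbounds}
|V|\le C,\qquad |\nabla V|\le C(1+\sqrt\fd),\qquad |\Im V|\le C\eta\sqrt\fd .
\end{equation}

If each $K_y$ is constant, then $\mathcal E_2=0$ because $\ell(1)=0$. If $p=2$, then $|\mathcal E_2|\le C\|\ell\|\fn$, and $\int\fn^2\,d\omega\le\int\eta^{-2}\fn\,d\omega\le C$ by \eqref{source}. In both cases $\int|w|^{p-1}|\mathcal E_2|\,d\omega\le C\|\ell\|^p$.

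Regard $U=m+V$ as a vector field in the $(E,\eta)$-plane. As $w$ and $m$ are holomorphic,
\[
p|w|^{p-2}\Re(\bar wUw')=U\cdot\nabla|w|^p,\qquad \operatorname{div}m=2\Re m'.
\]
Moreover, $\omega'(\eta)/\omega(\eta)=(sp-1-\eta)/\eta$. After integration by parts on $\{\eta>\eps\}$, the contribution of the first two terms of \eqref{transport} is therefore
\begin{multline}\label{ibp}
\int_{\eta>\eps}\Big[(p-2)\Re m'-\operatorname{div}V-(sp-1-\eta)\Big(\fd+\frac{\Im V}\eta\Big)\Big]|w|^p\,d\omega\\
-\omega(\eps)\int_\R\big(|w|^p\Im U\big)(E+i\eps)\,dE .
\end{multline}
We have $\eta\fd\le\fd+C$ and $sp-p+1>2$. So by \eqref{mbounds} and \eqref{Vbounds}, the expression in square brackets is at most
\[
-(sp-p+1)\fd+\eta\fd+C(1+\sqrt\fd)\le-\fd+C(1+\sqrt\fd).
\]
Next, $-\Im U\le\eta(-\fd+C\sqrt\fd)\le C\eta$. Hence the boundary term in \eqref{ibp} is at most
\[
C\eps\,\omega(\eps)\|w(\cdot+i\eps)\|_{L^p}^p\le C\int_{\eps/2}^\eps\omega(\eta)\|w(\cdot+i\eta)\|^p_{L^p}\,d\eta\le C\|\ell\|^p .
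\]
Collecting terms, the left side of the asserted inequality is at most
\[
\int_{\eta>\eps}\Big(-\fd|w|^p+C(1+\sqrt\fd)|w|^{p-1}w^*\Big)d\omega+C\|\ell\|^p .
\]
Since $p\ge2$ and $|w|\le w^*$, we have $C(1+\sqrt\fd)|w|^{p-1}w^*\le\frac12\fd|w|^p+C'(w^*)^p$. Lemma \ref{lem:freeze} now completes the proof.
\end{proof}

The last lemma gives uniqueness both for \eqref{limit} and for \eqref{spde}.

\begin{lemma}\label{lem:unique}
Assume the hypotheses of Lemma \ref{lem:dissip}. Let $\rho\in C([0,T];\cP(J))$ and $\ell\in C([0,T];\X)$ satisfy
\[
\ell_t(f)=\ell_0(f)+\int_0^t\ell_u(A_{\rho_u}f)\,du
\]
for all polynomials $f$. Then $\|\ell_t\|\le e^{Ct}\|\ell_0\|$.
\end{lemma}

\begin{proof}
For an integer $k\ge r+2$, the operators $A_\rho$ are uniformly bounded from $C^k(J)$ to $C^r(J)$. Polynomials are dense in $C^k(J)$, so the equation holds for $f=f_z$. Differentiate $|\ell_t(f_z)|^p$ in $t$, integrate over $\{\eta>\eps\}$ and apply Lemma \ref{lem:dissip}. This gives
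\[
\int_{\eta>\eps}|\ell_t(f_z)|^p\,d\omega\le\|\ell_0\|^p+C\int_0^t\|\ell_u\|^p\,du .
\]
Let $\eps\to0$ and use Gronwall's lemma.
\end{proof}

\end{document}
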